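# Igusa's local zeta functions of polynomials with non-isolated quasihomogeneous singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a non-archimedean local field of any characteristic. We show that Igusa's local zeta function of a polynomial is rational when each of its $K$-rational singular points is quasihomogeneous or semiquasihomogeneous. The singularities need not be isolated, and the hypersurface need not be reduced. The candidate poles are given by the local weights, with a correction coming from the equisingular locus. The proof uses Artin approximation and Baire's theorem, and no resolution of singularities.

## 1. Introduction

Throughout, $K$ is a non-archimedean local field with valuation $v$, valuation ring $\mathcal O$, uniformizer $\pi$ and residue field $\mathbb F_q$ of characteristic $p$. We put $|x|=q^{-v(x)}$ and give $\mathcal O^n$ Haar measure one. For a non-zero $F\in K[x_1,\dots,x_n]$ and a compact open set $D\subset K^n$, Igusa's local zeta function is

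$$Z(F,D,s)=\int_D|F(x)|^s\,|dx|,\qquad \operatorname{Re}s>0 .$$

We write $Z(F,s)$ when $D=\mathcal O^n$, and $t=q^{-s}$. If $F$ has integral coefficients and $N_j$ is the number of its zeros modulo $\pi^j$, then

$$\sum_{j\ge0}N_jq^{-nj}t^j=\frac{1-tZ(F,s)}{1-t}.\tag{1.1}$$

In characteristic zero $Z(F,s)$ is a rational function of $t$, by Igusa [10] and Denef [7]. In positive characteristic this was still listed as an open question in [11].

Zúñiga-Galindo [15, Theorem 3.5] proved rationality in every characteristic for semiquasihomogeneous polynomials of weight $d$ and exponents $\alpha$, with denominator $(1-q^{-1}t)(1-q^{-|\alpha|}t^d)$. He assumes that, over an algebraic closure, the origin is the only singular point both of the polynomial and of its quasihomogeneous part. Later results cover Newton non-degenerate polynomials [16], hybrid polynomials [8], and motivic series of certain polydiagonal and binomial hypersurfaces with constant coefficients [14]. The case $n\le3$ follows from principalization [6]. For isolated quasihomogeneous singularities over $\mathbb Q_p$ with $p$ large, see [12].

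Perry and Schreieder [13] sketch resolution over perfect fields whose characteristic is large compared with the dimension. They also report an anonymous Lean project treating all characteristics. An embedded resolution over the imperfect field $K$ would give rationality by Igusa's method, with a candidate pole for every exceptional divisor. We use no such result.

Our aim is to remove the hypothesis of an isolated singularity from [15], while still reading the poles from weights. A *singular point* will mean a solution in $K^n$ of $F=\partial F/\partial x_1=\dots=\partial F/\partial x_n=0$.

Let $P\in K^n$ be a zero of $F$, let $y_1,\dots,y_n$ be $K$-analytic coordinates centred at $P$, and let $\alpha\in\mathbb Z^n$. The monomial $y^m$ has weight $\sum\alpha_im_i$, and $|\alpha|=\sum\alpha_i$.

* $P$ is **quasihomogeneous** if, for some $y$ and $\alpha$, the germ of $F$ is a unit times a power series whose monomials all have the same weight $d\neq0$. The exponents $\alpha_i$ may be zero or negative. Nothing is assumed about the singularities of this series.
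* $P$ is **semiquasihomogeneous** if, for some $y$, some $\alpha\in\mathbb Z_{\ge0}^n$ and some $d>0$, the following two conditions hold. All monomials of $F$ have weight at least $d$. The part of weight $d$, with the variables of exponent zero set equal to $0$, is a non-zero polynomial in the remaining variables with no singular point other than the origin.

Let $\Sigma_P$ be the set of points of $K^n$ at which the germ of the divisor of $F$ is $K$-analytically isomorphic to its germ at $P$. In positive characteristic $\Sigma_P$ need not be a manifold, and $F$ need not be a product along it. For example, it can be the subset $K^p$ of a line. This prevents an induction on the number of variables.

For $X\subset K^n$, let $\#_m(X)$ be the number of classes modulo $\pi^m$ that meet $X$. At a quasihomogeneous point, put $\sigma(y)=(\pi^{\alpha_1}y_1,\dots,\pi^{\alpha_n}y_n)$. Lemma 2.5 gives a rational number $\omega$ such that

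$$\#_m(\Sigma_P\cap\sigma U)=q^{-\omega}\,\#_m(\Sigma_P\cap U)\tag{1.2}$$

for every small ball $U\ni P$ and all large $m$. If $\Sigma_P$ is a coordinate subspace, $\omega$ is the sum of the exponents along it. At a semiquasihomogeneous point we set $\omega=0$.

**Theorem 3.5.** *Suppose that every singular point $P$ of $F$ in $D$ is quasihomogeneous or semiquasihomogeneous, and choose data $\alpha_P,d_P,\omega_P$ at each of them. Then*

$$Z(F,D,s)=\frac{L(t)}{(1-q^{-1}t)^e\,\prod_{i=1}^r\bigl(1-q^{\,\omega_{P_i}-|\alpha_{P_i}|}\,t^{\,d_{P_i}}\bigr)},\tag{1.3}$$

*where $L\in\mathbb Q[t,t^{-1}]$, $e\ge0$, and $P_1,\dots,P_r$ are singular points in $D$, not necessarily distinct. Rationality still holds if quasihomogeneity is only assumed in formal coordinates over a separable closure of $K$.*

Under the hypotheses of [15], Lemma 3.2 gives $e=r=1$, which is the denominator found there. Example 3.9 shows that $\omega$ cannot be omitted in general.

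We give three applications, valid in every characteristic and dimension.

* Corollary 3.6 gives rationality for all sums of monomials in disjoint sets of variables, with arbitrary exponents and coefficients, and for more general sums of Frobenius powers.
* Corollary 3.7 lists the candidate poles of an arbitrary diagonal polynomial and determines $\lim N_j^{1/j}$. In [15, Example 3.10] the exponents are prime to the characteristic.
* Corollary 3.8 treats polynomials whose quasihomogeneous part has singular points away from the origin.

We do not prove rationality for every polynomial, and we do not claim that $L$ is effectively computable in general; see Remark 3.10.

The proof studies the support of $Z$ modulo the rational functions with the predicted denominators. Averaging along orbits in such a support is an idea from the theory of invariant distributions [2]. Igusa [9] used stabilizers in a similar way to locate poles when an algebraic group is given. Here no group is given, and the main step is to produce one from the singularities. The positive-weight form of our first hypothesis is familiar for complex divisors [4]. The sets $\Sigma_P$, and the inseparability that affects them, are studied over algebraically closed fields in [5].

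## 2. Preliminaries

We use the maximum norm on $K^n$. A *ball of level $k$* is a coset of $\pi^k\mathcal O^n$.

For Corollary 3.8 we carry along a second polynomial $H$, which divides a power of $F$. Everywhere else one may take $H=1$. For $U$ compact open, put

$$Z(U)=\int_U|F|^s|H|\,|dx|\in\mathbb Q((t)).$$

**Definition 2.1.** A *symmetry* is a $K$-analytic isomorphism $\phi$ between open subsets of $K^n$ such that $F\circ\phi=uF$ and $H\circ\phi=u'H$, with $u,u'$ analytic and nowhere zero. We write $P\sim P'$ if a symmetry takes $P$ to $P'$, and $\Sigma_P$ for the class of $P$.

If $\phi$ is defined at $P$, put $d=v(u(P))$ and $a=v\bigl(u'(P)\det\phi'(P)\bigr)$. A change of variables gives

$$Z(\phi U)=q^{-a}t^d\,Z(U)\tag{2.1}$$

for all compact open $U$ near $P$. A *scaling at $P$* is a symmetry that fixes $P$ and has $d\ne0$. When $H=1$, the map $\sigma$ of the introduction is a scaling, with $a=|\alpha|$.

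We use two published results, both valid in every characteristic.

**Strong approximation** ([1, Theorem 6.1]). *Given $n,N,\delta$, there is an integer $\beta$ with the following property. Consider polynomial equations $f_i(X,Y)=0$ over a field, in $X_1,\dots,X_n,Y_1,\dots,Y_N$, with $\sum\deg f_i\le\delta$. Every solution $Y(X)$ modulo $(X)^\beta$ is congruent modulo $(X)$ to an exact solution in the henselization of the polynomial ring at $(X)$.*

Over $K$ these exact solutions converge, because the ring of convergent power series is henselian.

**Constructibility** ([2, 6.15, Theorem A, and Appendix]). *If a linear algebraic $K$-group $G$ acts on a $K$-variety $V$, then $\{(x,gx):x\in V(K),\ g\in G(K)\}$ is a finite union of locally closed subsets of $V(K)\times V(K)$, for the topology of $K$.*

**Proposition 2.2.** *The set $\mathcal E=\{(P,P'):P\sim P'\}$ is a finite union of locally closed subsets of $K^{2n}$.*

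*Proof.* Consider the equations

$$F(P'+YX)=u\,F(P+X),\qquad H(P'+YX)=u'\,H(P+X),\tag{2.2}$$

whose unknowns are $u$, $u'$ and an $n\times n$ matrix $Y$. We have $P\sim P'$ exactly when there is a convergent solution with $uu'\det Y$ non-zero at $X=0$. The degrees of the equations are bounded independently of $P$ and $P'$. By strong approximation it therefore suffices to have such a solution modulo $(X)^\beta$, for one fixed $\beta\ge2$.

Let $J=K[X]/(X)^\beta$. Let $G$ be the linear algebraic group of triples $(\phi,u,u')$, where $\phi$ is an invertible substitution of $J$ fixing the origin and $u,u'$ are units of $J$. It acts on $J^2$ by $(f,h)\mapsto(u^{-1}\phi f,\,u'^{-1}\phi h)$. Then $\mathcal E$ is the inverse image of the orbit relation of $G(K)$ under the continuous map $P\mapsto(F(P+X),H(P+X))$, applied to each factor. Now use constructibility. ∎

**Lemma 2.3.** *Let $H=1$. If a zero $P\in K^n$ is quasihomogeneous in formal coordinates over a separable closure $K^s$, then there is a scaling at $P$.*

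*Proof.* Let $S$ be the Zariski closure of the stabilizer in $G(K^s)$ of $(F(P+X),1)\in J^2$. It is a smooth group defined over $K$, being the closure of a Galois-stable group of separable points [3, AG 14.4].

The function $\chi=u(0)$ is a $K$-character of $S$. The substitutions $y_i\mapsto\lambda^{\alpha_i}y_i$ show that it takes the value $\lambda^d$ for every non-zero $\lambda\in K^s$. Hence $\chi$ is non-trivial on each maximal torus of $S$. One such torus is defined over $K$ [3, 18.2].

Choose a cocharacter of this torus that pairs non-trivially with $\chi$. The sum of its Galois conjugates is a $K$-cocharacter $\eta$ with $\langle\chi,\eta\rangle\ne0$. The element $\eta(\pi)$ solves (2.2) modulo $(X)^\beta$, with $P'=P$ and $v(u(0))\neq0$. Strong approximation gives a convergent solution with the same $u(0)$, $u'(0)$ and $Y(0)$. ∎

Let $M\in GL_n(K)$ and $c\ge1$. Call a map $\phi$ on a ball *$(M,c)$-linear* if

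$$|M^{-1}(\phi x-\phi y)-(x-y)|\le q^{-c}|x-y|\qquad\text{for all }x,y .$$

In that case $M^{-1}\phi$ is an isometry. Hence $\phi$ maps each sub-ball $x+\pi^k\mathcal O^n$ onto $\phi x+M\pi^k\mathcal O^n$. An analytic isomorphism $\phi$ is $(M,c)$-linear near $P$ whenever $M$ is close enough to $\phi'(P)$.

For a ball $D$, let $\Gamma_c(D)$ be the group of $(1,c)$-linear symmetries $D\to D$ with $|u|=|u'|=1$. Its elements are isometries, so

$$Z(\gamma U)=Z(U)\qquad(\gamma\in\Gamma_c(D),\ U\subset D).\tag{2.3}$$

This group acts on the balls of any given level through a finite $p$-group. Indeed, an element that fixes every ball of level $k$ acts by a translation on the $q^n$ balls of level $k+1$ inside each of them.

**Proposition 2.4.** *Let $\Omega\subset K^n$ be non-empty and locally closed, and let $c\ge1$. There is a ball $D_0$ meeting $\Omega$ with the following property. For every ball $D\subset D_0$ and every $P\in\Omega\cap D$, the orbit $\Gamma_c(D)P$ is dense in $\Sigma_P\cap D$.*

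*Proof.* The set $X=\mathcal E\cap(\Omega\times K^n)$ is non-empty. By Proposition 2.2 it is a finite union of locally closed sets $X_i$. Each $\overline{X_i}\setminus X_i$ is closed and nowhere dense in $\overline X$, so $X$ contains a dense open subset of $\overline X$. Thus Baire's theorem applies to $X$.

A *type* is a tuple $\tau=(D_\tau,E,M,e,e')$. Here $D_\tau$ is a ball, $E$ is a compact open set, $M$ belongs to a fixed countable dense subset of $GL_n(K)$, and $e,e'\in\mathbb Z$. There are countably many types. A symmetry has type $\tau$ if it is an $(M,c)$-linear bijection $D_\tau\to E$ with $v(u)=e$ and $v(u')=e'$ everywhere. Near any point of its domain, every symmetry has some type. If $\phi$ and $\psi$ both have type $\tau$, then $\psi^{-1}\phi\in\Gamma_c(D_\tau)$.

Let $X_\tau$ be the set of pairs $(P,\phi P)\in X$ with $\phi$ of type $\tau$. These sets cover $X$. Hence one of them is dense in a non-empty open subset $X'$ of $X$. Choose $(P_0,\psi P_0)\in X'$ with $\psi$ of that type $\tau$. Then choose a ball $D_0\subset D_\tau$ containing $P_0$ such that

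$$X\cap(D_0\times\psi D_0)\subset X'.$$

Let $D\subset D_0$ be a ball, $P\in\Omega\cap D$ and $P'\in\Sigma_P\cap D$. The pair $(P,\psi P')$ lies in $X'$, so it is a limit of pairs $(P_i,\phi_iP_i)$ with $\phi_i$ of type $\tau$. Put $\gamma_i=\psi^{-1}\phi_i$. Then $\gamma_iP_i\to P'$. Since the $\gamma_i$ are isometries, also $\gamma_iP\to P'$. For large $i$ we have $\gamma_iD=D$, so $\gamma_i$ restricts to an element of $\Gamma_c(D)$. ∎

**Lemma 2.5.** *Let $\sigma$ be a symmetry fixing $P$. There is a number $\omega$, with $q^\omega$ an integral power of $p$, such that (1.2) holds for every sufficiently small ball $U\ni P$ and all large $m$.*

*Proof.* Put $M=\sigma'(P)$ and $\Lambda_k=M\pi^k\mathcal O^n$. Choose $c\ge1$ with $q^{-c}\|M\|\,\|M^{-1}\|\le1$. Proposition 2.4, applied to $\Omega=\{P\}$, gives a ball $D\ni P$ such that the orbit of $P$ under $\Gamma=\Gamma_c(D)$ is dense in $\Sigma_P\cap D$. Choose a ball $U_0\subset D$ around $P$ on which $\sigma$ is $(M,1)$-linear, with $\sigma U_0\subset D$.

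Let $k$ be at least the level of $U_0$. Inside $D$, consider two finite families: the balls of level $k$ that meet $\Sigma_P$, and the cosets of $\Lambda_k$ that meet $\Sigma_P$. By the choice of $c$, the group $\Gamma$ permutes the cosets of $\Lambda_k$ in $D$. By density it is transitive on each family. Their cardinalities $r_k$ and $r_k'$ are therefore powers of $p$.

For large $m$, each member of the first family contains the fraction $1/r_k$ of the level $m$ balls that meet $\Sigma_P\cap D$. For the second family the fraction is $1/r_k'$.

Let $U\subset U_0$ be a ball around $P$ of level at most $k$. Then $\sigma$ matches the members of the first family inside $U$ with the members of the second family inside $\sigma U$. Consequently

$$\frac{\#_m(\Sigma_P\cap\sigma U)}{\#_m(\Sigma_P\cap U)}=\frac{r_k}{r'_k}.$$

Taking $U=U_0$ shows that the right side does not depend on $k$. ∎

## 3. Rationality of Igusa's local zeta functions at quasihomogeneous points

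Let $R$ be a ring with $\mathbb Q[t,t^{-1}]\subset R\subset\mathbb Q(t)$, regarded as a subring of $\mathbb Q((t))$. Let $B_R$ be the set of points $P$ such that every neighbourhood of $P$ contains a compact open set $U$ with $Z(U)\notin R$.

**Lemma 3.1.** *The set $B_R$ is closed, consists of zeros of $F$, and is preserved by all symmetries. If $U,U'$ are compact open and $U\cap B_R=U'\cap B_R$, then $Z(U)-Z(U')\in R$.*

*Proof.* Closedness is clear. Away from the zeros of $F$ the integrand is locally constant. Invariance follows from (2.1).

A compact open set that misses $B_R$ is a finite disjoint union of balls whose integrals lie in $R$. Apply this to $U\setminus U'$ and $U'\setminus U$. ∎

The next lemma adapts the dilatation argument of [15]. It allows parameters and imposes conditions only at $K$-rational points.

**Lemma 3.2.** *Let $H=1$.*

(i) *If $U$ contains no singular point, then $(1-q^{-1}t)Z(U)\in\mathbb Q[t,t^{-1}]$.*

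(ii) *If $P$ is semiquasihomogeneous, then $(1-q^{-1}t)(1-q^{-|\alpha|}t^d)Z(U)\in\mathbb Q[t,t^{-1}]$ for every compact open subset $U$ of some neighbourhood of $P$.*

*Proof.* For (i), near each point either $|F|$ is constant or $F$ is one of a system of coordinates.

For (ii) we work in the given coordinates, whose Jacobian has constant absolute value near $P$. Denote the coordinates of positive exponent by $y=(y_1,\dots,y_l)$ and the others by $w$. Put

$$A=\mathcal O^l\setminus\pi^\alpha\mathcal O^l,\qquad \widetilde F(y,w,z)=z^{-d}F(z^\alpha y,w),\qquad f(y)=\widetilde F(y,0,0).$$

For small $(w,z)$, the function $\widetilde F$ is a power series in $y$ that converges on $\mathcal O^l$. Its coefficients tend uniformly to those of $f$ as $(w,z)\to0$.

The polynomial $f$ has no singular point in $A$. Hence $A$ is a finite disjoint union of balls $b+\pi^k\mathcal O^l$ on which

$$f(b+\pi^ky)=\pi^e\bigl(\ell(y)+\pi r(y)\bigr).$$

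Here $r$ has integral coefficients, and $\ell$ is either a constant unit or an integral linear form with a unit coefficient. For small $(w,z)$, the series $\widetilde F$ has an expression of the same kind, with the same $e$ and $\ell$. By Hensel's lemma,

$$\int_A|\widetilde F|^s|dy|=\int_A|f|^s|dy|.$$

Now sum over the disjoint sets $\pi^{j\alpha}A$, $j\ge k$. For large $k$, and any compact open set $W$ near $w=0$, this gives

$$\int_{\pi^{k\alpha}\mathcal O^l\times W}|F|^s|dy\,dw|=\operatorname{vol}(W)\,\frac{(q^{-|\alpha|}t^d)^k}{1-q^{-|\alpha|}t^d}\int_A|f|^s|dy|.\tag{3.1}$$

The same expressions for $\widetilde F$ show that all singular points of $F$ near $P$ satisfy $y=0$. Any compact open set near $P$ is the disjoint union of a set as in (3.1) and a set that misses $y=0$. So (ii) follows from (3.1) and (i). ∎

**Proposition 3.3.** *Every non-empty open subset $\Omega$ of $B_R$ contains a point $P$ with the following property. For every scaling $\sigma$ at $P$, with $a,d$ as in (2.1) and $\omega$ as in Lemma 2.5, the element $1-q^{\omega-a}t^d$ is not a unit of $R$.*

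*Proof.* Write $B=B_R$. By Proposition 2.4 there is a ball $D$ with $\emptyset\ne B\cap D\subset\Omega$ such that, for $\Gamma=\Gamma_1(D)$,

$$\Gamma Q\ \text{ is dense in }\ \Sigma_Q\cap D\qquad\text{for all }Q\in B\cap D.\tag{3.2}$$

Take any $P\in B\cap D$, and let $\sigma$ be a scaling at $P$.

Choose a ball $U\ni P$ so small that $U$ and $\sigma U$ lie in $D$, that (2.1) holds for all compact open subsets of $U$, and that Lemma 2.5 applies. Choose $m$ so large that $U$ and $\sigma U$ are unions of balls of level $m$ and (1.2) holds. Let $b$ be the ball of level $m$ that contains $P$.

Let $b'\subset b$ be any ball, and put $W=\Gamma b'$. This is a $\Gamma$-stable compact open set. By (3.2), the balls of level $m$ that meet $\Sigma_P\cap D$ are exactly the $\Gamma$-translates of $b$. They cover $W$, and by (2.3) each of them contributes $Z(W\cap b)$ to $Z(W)$. Therefore

$$Z(W\cap U)=\#_m(\Sigma_P\cap U)\,Z(W\cap b),\qquad Z(W\cap\sigma U)=\#_m(\Sigma_P\cap\sigma U)\,Z(W\cap b).$$

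From (1.2) and (2.1) we obtain

$$Z(W\cap\sigma U)=q^{-\omega}Z(W\cap U),\qquad Z\bigl(\sigma(W\cap U)\bigr)=q^{-a}t^dZ(W\cap U).\tag{3.3}$$

We claim that $W\cap\sigma U$ and $\sigma(W\cap U)$ have the same intersection with $B$. Let $Q\in B\cap U$. Since $\sigma Q\sim Q$, the point $\sigma Q$ lies in the closure of $\Gamma Q$, by (3.2). Both $W$ and $D\setminus W$ are closed and $\Gamma$-stable. Hence $Q\in W$ if and only if $\sigma Q\in W$. As $\sigma(B\cap U)=B\cap\sigma U$, the claim follows.

By Lemma 3.1 and (3.3),

$$(1-q^{\omega-a}t^d)\,Z(W\cap U)\in R .$$

The set $W\cap U$ is a non-empty disjoint union of $\Gamma$-translates of $b'$. Thus $Z(W\cap U)$ is a positive integer times $Z(b')$, and

$$(1-q^{\omega-a}t^d)\,Z(b')\in R\qquad\text{for every ball }b'\subset b .$$

If the first factor were a unit of $R$, this would contradict $P\in B$. ∎

**Lemma 3.4.** *If there is a scaling at every zero of $F$ in a compact open set $D$, then $Z(D)\in\mathbb Q(t)$.*

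*Proof.* Take $R=\mathbb Q(t)$. Each $1-q^{\omega-a}t^d$ with $d\ne0$ is a unit of $R$, so $B_R\cap D$ is empty by Proposition 3.3. Now apply Lemma 3.1. ∎

**Theorem 3.5.** *If every singular point of $F$ in $D$ is quasihomogeneous or semiquasihomogeneous, then $Z(F,D,s)$ has the form (1.3). Rationality still holds if quasihomogeneity is only assumed in formal coordinates over $K^s$.*

*Proof.* Take $H=1$. Let $R$ be obtained from $\mathbb Q[t,t^{-1}]$ by inverting $1-q^{-1}t$ and the elements $1-q^{\omega_P-|\alpha_P|}t^{d_P}$, for all singular points $P\in D$.

By Lemmas 3.1 and 3.2, every point of $B_R\cap D$ is a singular point at which we chose quasihomogeneous data. At such a point the factor attached to the scaling $\sigma$ is a unit of $R$. By Proposition 3.3, $B_R\cap D$ is empty. Hence $Z(D)\in R$, which is (1.3).

For the last assertion, repeat the argument with $R=\mathbb Q(t)$ and the scalings of Lemma 2.3. ∎

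In the next two corollaries, a *Frobenius exponent* means a power $p^e$ with $e\ge0$ if $\operatorname{char}K=p$, and means $1$ if $\operatorname{char}K=0$.

**Corollary 3.6.** *Let $G_1,\dots,G_r$ be non-constant polynomials in disjoint sets of variables. Suppose that each is either a monomial, or a weighted homogeneous polynomial with positive exponents and no non-zero $K$-rational critical point. Fix Frobenius exponents $q_1,\dots,q_r$. Then $Z(F,D,s)$ has the form (1.3) for every $D$ and every non-zero finite product $F$ of polynomials*

$$b+a_1G_1^{q_1}+\dots+a_rG_r^{q_r},\qquad b,a_i\in K .$$

*Proof.* Fix a zero $P$ of $F$. We first check that each $G_i-G_i(P)$ has a single positive weight, in suitable coordinates on its own block of variables.

* If $G_i$ is of the second kind, then either its variables all vanish at $P$, or $G_i-G_i(P)$ is a coordinate.
* If $G_i$ is a monomial vanishing at $P$, give exponent one to the variables that vanish at $P$, and exponent zero to the others.
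* If $G_i$ is a monomial not vanishing at $P$, then it is a constant times a Frobenius power of a monomial $G'$ with non-zero differential at $P$. So $G_i-G_i(P)$ is a constant times a power of the coordinate $G'-G'(P)$.

Multiply the exponents in each block by a positive integer so that all the functions $(G_i-G_i(P))^{q_i}$ have one weight. A factor of $F$ that vanishes at $P$ equals $\sum a_i(G_i-G_i(P))^{q_i}$, and the other factors are units. Thus $P$ is quasihomogeneous. ∎

Now let $F=\sum_{i=1}^na_ix_i^{n_i}$, with non-zero $a_i\in\mathcal O$ and $n_i\ge1$. Write $n_i=m_iq_i$, where $q_i$ is a Frobenius exponent and $m_i\ne0$ in $K$.

Put $Q=\max q_i$. The field $K^Q$ of $Q$-th powers has index $Q$ in $K$. For $I\subset\{1,\dots,n\}$, define

$$V_I=\sum_{i\in I}a_iK^{q_i},\qquad \lambda(I)=\frac{\dim_{K^Q}V_I}{Q}+\sum_{i\notin I}\frac1{n_i}.$$

Let $\mathcal S$ be the family of sets $I$ with the following two properties. Some zero of $F$ in $K^n$ has its non-zero coordinates exactly in $I$. No $j\notin I$ satisfies $V_{\{j\}}\subset V_I$. The empty set belongs to $\mathcal S$.

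**Corollary 3.7.** *Every pole of $Z(F,s)$ has real part $-\lambda(I)$ for some $I\in\mathcal S$. If $\lambda=\min_{I\in\mathcal S}\lambda(I)$, then $-\lambda$ is a pole, and*

$$\lim_{j\to\infty}N_j^{1/j}=q^{\,n-\lambda}.$$

*Proof.* Let $d$ be the least common multiple of the $n_i$. At a zero $P$ with support $I$, use the coordinates

$$y_i=\frac{x_i^{m_i}-P_i^{m_i}}{m_iP_i^{m_i-1}}\quad(i\in I),\qquad y_i=x_i\quad(i\notin I).$$

This chart is an isometry near $P$. In it

$$F=\ell(y_I)+\sum_{i\notin I}a_iy_i^{n_i},\qquad \ell(y_I)=\sum_{i\in I}a_i\bigl(m_iP_i^{m_i-1}y_i\bigr)^{q_i}.\tag{3.4}$$

This has weight $d$ for the exponents $\alpha_i=d/q_i$ ($i\in I$) and $\alpha_i=d/n_i$ ($i\notin I$). Identify $K^I$ with $\bigoplus_{i\in I}K^{q_i}$ by $y_i\mapsto y_i^{q_i}$. Then $\ell$ becomes a $K^Q$-linear surjection onto $V_I$, and $\sigma$ acts on $K^I$ as multiplication by $\pi^d$.

Let $R$ be obtained from $\mathbb Q[t,t^{-1}]$ by inverting $1-q^{-d\lambda(I)}t^d$ for $I\in\mathcal S$. Suppose that $B_R\ne\emptyset$. Let $I$ be a support of largest cardinality among points of $B_R$. The points of $B_R$ with support $I$ form an open subset of $B_R$. Choose $P$ in this subset by Proposition 3.3.

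We claim that $I\in\mathcal S$. Suppose that $V_{\{j\}}\subset V_I$ for some $j\notin I$. Translate $y_j$ by a small non-zero constant, and cancel the resulting change in (3.4) by translating $y_I$ with a linear section of $\ell$. This is a homeomorphism that preserves $F$ and the measure, so it preserves $B_R$. It takes $P$ to a point with larger support, which is impossible.

Put $E=\ker\ell\times\{0\}$. Near $P$ we have $\Sigma_P\subset B_R\subset E$, by Lemma 3.1 and the maximality of $I$. Small translations by elements of $E$ are symmetries, so $\Sigma_P=E$ near $P$. Hence $q^{-\omega}$ is the factor by which $\sigma$ multiplies Haar measure on the group $E$. This gives

$$\omega=\frac dQ\Bigl(\sum_{i\in I}\frac Q{q_i}-\dim_{K^Q}V_I\Bigr),\qquad |\alpha|-\omega=d\lambda(I).$$

So $1-q^{\omega-|\alpha|}t^d$ is a unit of $R$, contrary to the choice of $P$. Thus $B_R=\emptyset$, and the first assertion follows. It implies that $\limsup N_j^{1/j}\le q^{n-\lambda}$.

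For the opposite bound, choose $I\in\mathcal S$ with $\lambda(I)=\lambda$. By weighted homogeneity there is a zero with support $I$ in $\mathcal O^n$. In a fixed small ball around it, require that $\ell(y_I)$ and all $a_iy_i^{n_i}$ with $i\notin I$ lie in $\pi^j\mathcal O$. These conditions involve disjoint sets of coordinates. Up to positive constants, their measures are at least $q^{-j\dim V_I/Q}$ and $q^{-j/n_i}$ respectively. Hence $N_jq^{-nj}\ge Cq^{-j\lambda}$ for some $C>0$.

The series (1.1) therefore has radius of convergence $q^\lambda$. Its coefficients are non-negative, so $t=q^\lambda$ is a pole. ∎

**Corollary 3.8.** *Fix positive exponents $\alpha$, and let $F=f+g+h$. Suppose that $f\ne0$ has weight $d>0$, that $g$ has weight $d+k$ with $k>0$ and $k\neq0$ in $K$, and that all monomials of $h$ have weight greater than $d+k$. Assume that every non-zero singular point of $f$ is a quasihomogeneous point of $f$ and is not a zero of $g$.*

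*Then $Z(F,\pi^{l\alpha}\mathcal O^n,s)$ is rational for all large $l$. In particular, $Z(F,s)$ is rational if $F$ has no non-zero singular point in $\mathcal O^n$.*

*Proof.* Write $F(z^\alpha y)=z^d\widetilde F(y,z)$, where $\widetilde F=f(y)+z^kG(y,z)$ and $G(y,0)=g(y)$. Put $A=\mathcal O^n\setminus\pi^\alpha\mathcal O^n$. When $v(z)=j$, the map $y\mapsto z^\alpha y$ takes $A$ onto $\pi^{j\alpha}A$. Averaging over such $z$ and summing over $j\ge l$ gives

$$(1-q^{-1})\,Z(F,\pi^{l\alpha}\mathcal O^n,s)=\int_{A\times\pi^l\mathcal O}|z^d\widetilde F|^s\,|z|^{|\alpha|-1}\,|dy\,dz|.$$

We apply Lemma 3.4 to the pair $(z^d\widetilde F,\,z^{|\alpha|-1})$. Since $A$ is compact, it suffices to find scalings at all zeros near each point $(b,0)$ with $b\in A$.

If $b$ is not a singular point of $f$, both functions are monomials times units in suitable coordinates near $(b,0)$. Scalings then exist at all nearby zeros.

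If $b$ is singular, then $g(b)\ne0$, and we replace $z$ by the coordinate $z_1=z\,(G/g(b))^{1/k}$. Near $(b,0)$ we have $|z_1|=|z|$ and

$$\widetilde F=f(y)+g(b)z_1^k .$$

The pair is again monomial up to units at every nearby zero, except possibly at points $(b',0)$ with $b'$ singular for $f$.

At such a point, let $\sigma$ be the $k$-th power of a scaling of $f$ at $b'$, and write $f\circ\sigma=uf$. Then $u(b')$ is a $k$-th power in $K$. Hence $u=w^k$ for an analytic unit $w$ with $v(w(b'))\neq0$. The map $(y,z_1)\mapsto(\sigma y,\,w(y)z_1)$ is a symmetry of the pair that fixes $(b',0)$. It multiplies $z^d\widetilde F$ by a unit of valuation $(d+k)\,v(w(b'))\ne0$, so it is a scaling.

The last assertion follows from Lemma 3.2(i). ∎

**Example 3.9.** Let $K$ have odd characteristic $p$, and let

$$F=(x^p+y^pz)^2+y^{2p+1}.$$

The singular points are those of the $z$-axis.

If $z_0\notin K^p$, the point $(0,0,z_0)$ is semiquasihomogeneous with $\alpha=(1,1,0)$ and $d=2p$, because $x^p+z_0y^p$ has no non-trivial zero in $K^2$.

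The origin is quasihomogeneous with $\alpha=(2p+1,2p,p)$ and $d=2p(2p+1)$. For $b\in K$, the map $(x,y,z)\mapsto(x-by,\,y,\,z+b^p)$ preserves $F$ and takes the origin to $(0,0,b^p)$. The tangent cone at $(0,0,z_0)$ is a multiple $K$-rational plane only when $z_0\in K^p$. Hence

$$\Sigma_0=\{0\}\times\{0\}\times K^p .$$

The map $\sigma$ acts on this set as multiplication by the uniformizer $\pi^p$ of $K^p$, so $\omega=1$. By Theorem 3.5, the real parts of the poles lie among

$$-1,\qquad-\frac1p,\qquad-\frac{|\alpha|-1}{d}=-\frac5{4p+2}.$$

The third value is a pole. To see this, put $X=q^{-2}t^{2p}$ and $c=1-q^{-1}$. Where $|x|>|y|$, we have $|F|=|x|^{2p}$. Where $|x|\le|y|$, put $x=yx'$ and $w=z+x'^p$, so that $F=y^{2p}(w^2+y)$. Using the dilatation $(y,w)\mapsto(\pi^2y,\pi w)$ on the second region gives

$$Z(F,s)=\frac{cq^{-1}}{1-X}+\frac{c}{1-q^{-1}X^2t^2}\left[\frac{c\,(1-q^{-1}Xt)}{(1-q^{-1}t)(1-X)}+q^{-1}Xt\right].$$

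At $t=q^{5/(4p+2)}$ we have $Xt=q^{1/2}$, and the bracket equals

$$\frac{(1-t^{-1})(1-q^{-3/2}t)}{(1-q^{-1}t)(1-X)},$$

which is finite and non-zero. Formula (1.3) without $\omega$ would miss this pole.

**Remark 3.10.** One would like to assume homogeneity at the origin only. That statement is equivalent to rationality for all polynomials. Indeed, if $F^h$ is the homogenization of an arbitrary $F$, then

$$Z(F^h,\mathcal O^\times\times\mathcal O^n,s)=(1-q^{-1})\,Z(F,s).$$

Our method does not reach this. For arbitrary $F$, Proposition 3.3 and Lemma 2.3 show only that the points which are not quasihomogeneous, even formally over $K^s$, are dense in $B_{\mathbb Q(t)}$. Moreover, Baire's theorem gives no bound for the size of $D_0$, so the proof supplies no general algorithm for the numerator in (1.3).
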